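# Simplicity of eigenvalues for quantized mirror curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operators $H=\sum_a c_a e^{a_1x+a_2p}$, with $c_a>0$ and $[x,p]=i\hbar$, that arise from quantizing the mirror curves of toric Calabi–Yau threefolds. We prove that all eigenvalues are simple, for every $\hbar>0$, in two situations. In the first, the weighted Newton polygon has a reflection symmetry and the genus is arbitrary. In the second, the exponents lie on three parallel lines, one of which passes through the origin. This covers fifteen of the sixteen polygons of genus one, with arbitrary positive masses. For equidistant lines we also prove a Sturm theorem. The $n$-th eigenfunction has only real zeros in its natural strip, and exactly $n$ of them lie between the turning points.

## 1. Introduction and Overview of Results

Let $\hbar>0$ and $p=-i\hbar\partial_x$. For $a\in\mathbb R^2$ put $\ell_a=a_1x+a_2p$. We consider the operator
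$$H=\sum_{a\in\Lambda}c_a\,e^{\ell_a}\quad\text{in }L^2(\mathbb R),\tag{1.1}$$
where $\Lambda$ is finite. The standard example is $e^x+e^p+e^{-x-p}$, which belongs to local $\mathbb P^2$.

Grassi, Hatsuda and Mariño [4] conjectured that the spectrum of $H$ is determined by the enumerative invariants of the threefold; see [1] for higher genus. The resulting quantization conditions [4, 10] assign one level to each quantum number $n\ge0$, so the eigenvalues are expected to be simple.

For Schrödinger operators on the line, simplicity follows from the Wronskian. In contrast, $H\psi=E\psi$ is a difference equation with imaginary shifts. For integer exponents, its solutions can be multiplied by arbitrary $i\hbar$-periodic functions, so the solution space is infinite-dimensional. Degenerate levels do occur nearby: Grassi and Mariño [5] found them for $2\cosh p$ plus a double-well potential.

### Simplicity and Oscillation

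We prove simplicity for all reflection symmetric data $(\Lambda,c)$. Without any symmetry, we prove it when $\Lambda$ lies on three parallel lines, one of them through the origin. For equidistant lines we count the zeros of all eigenfunctions. If a potential with several wells is added, we bound the multiplicity by the number of wells.

We do not settle the question for every polygon. Data that satisfy neither of the two hypotheses remain open.

### Sketch of Main Ideas

*A positive commutator.* Two real eigenfunctions with the same eigenvalue give an antisymmetric kernel $\Gamma$ that commutes with $H$. It vanishes on the diagonal, so $\Gamma=[x,K]$ for a smooth kernel $K$. When the equation $[H,\Gamma]=0$ is tested against $[p,K]$, all terms of (1.1) contribute with the same sign.

*Extension to a strip.* Eigenfunctions are holomorphic in a strip. If one of them has a zero there, we may test its equation with a meromorphic multiple of itself. A suitable multiplier excludes a zero at a prescribed point, and this gives simplicity. Dividing out a zero to reach a sign contradiction is classical for orthogonal polynomials. Related arguments were used by Trench [9] for Toeplitz matrices and by Fisher and Micchelli [2] in Hardy spaces.

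*Continuation.* We count zeros by deforming $H$ to an operator close to the harmonic oscillator. Continuation to a local operator was used for an oscillation bound by Frank, Lenzmann and Silvestre [3].

### Review of Known Results

Laptev, Schimmer and Takhtajan [8] proved discreteness and Weyl asymptotics for local $\mathbb P^1\times\mathbb P^1$ and for the three-term operators $e^x+e^p+e^{-mx-np}$. For the same operators, Kashaev and Mariño [6] and Kashaev, Mariño and Zakany [7] computed the kernel of $H^{-1}$. These kernels are of Cauchy type, and simplicity in those cases can also be extracted from them. We know of no earlier simplicity theorem for the classes treated here, and of no oscillation theorem. Our proofs need no formula for $H^{-1}$.

### Plan of the Paper

The results are stated in Section 2, and Section 3 describes the form domain. Section 4 contains the commutator argument, Section 5 the argument in the strip, and Section 6 the count of zeros.

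### Notation and Conventions

Inner products and forms are antilinear in the first argument. The letter $C$ denotes constants that may change from line to line.

In all proofs we take $\hbar=1$, which a dilation achieves by replacing $a_1$ with $\hbar a_1$. A linear map of determinant one applied to $\Lambda$ changes $H$ by a metaplectic unitary. Such unitaries preserve the Schwartz space $\mathcal S$.

## 2. Main Results

Let $\Lambda\subset\mathbb R^2\setminus\{0\}$ be finite, with the origin in the interior of its convex hull, and let all $c_a>0$. We define $H$ by the closed form
$$\mathfrak h[\psi]=\sum_{a\in\Lambda}c_a\|e^{\ell_a/2}\psi\|^2,\qquad \mathcal Q=\bigcap_{a\in\Lambda}D(e^{\ell_a/2}).$$
By Lemma 3.1, the spectrum consists of eigenvalues $E_0\le E_1\le\cdots\to\infty$. A *reflection* is a linear involution of $\mathbb R^2$ with determinant $-1$.

**Theorem 1.** *Suppose that a reflection $\sigma$ satisfies $\sigma\Lambda=\Lambda$ and $c_{\sigma a}=c_a$. Then all eigenvalues of $H$ are simple, for every $\hbar>0$.*

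**Theorem 2.** *Suppose that $\Lambda$ lies on three parallel lines, one of which contains the origin. Then all eigenvalues of $H$ are simple, for every $\hbar>0$.*

Up to lattice equivalence, there are sixteen lattice polygons whose only interior lattice point is the origin. All of them fit into the strip $|a_2|\le1$, except the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. This gives the following.

**Corollary 1.** *For these fifteen polygons, $H$ has simple spectrum for all positive coefficients and all $\hbar>0$. For the remaining triangle, the same holds when the coefficients are invariant under one of its reflections.*

In particular, the corollary applies to the canonical bundles of all five smooth toric del Pezzo surfaces, with arbitrary positive masses.

To state the oscillation theorem, suppose that $a_2\in\{-1,0,1\}$ on $\Lambda$, and put
$$V(x)=\sum_{a_2=0}c_ae^{a_1x}.$$
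The elements of $\mathcal Q$ are then holomorphic in $|\operatorname{Im}z|<\hbar/2$. Since $V$ is convex, $I_n=\{V<E_n\}$ is an interval. We call its finite endpoints the *turning points*.

**Theorem 3.** *Suppose that $a_2\in\{-1,0,1\}$ on $\Lambda$, and let $\psi_n$ be the eigenfunction for $E_n$. Then all zeros of $\psi_n$ in $|\operatorname{Im}z|<\hbar/2$ are real and simple. None is a turning point, and exactly $n$ of them lie in $I_n$.*

Our last result allows a general potential.

**Theorem 4.** *Let $\Lambda_0$ be a finite subset of the lines $a_2=\pm1$ that meets both, and let $V$ be continuous and bounded below. Let $E$ be an eigenvalue of the form sum*
$$\sum_{a\in\Lambda_0}c_ae^{\ell_a}+V(x),\qquad c_a>0.$$
*If $\{V<E\}$ consists of $r$ intervals, then $E$ has multiplicity at most $r$.*

**Remark.** Theorem 4 applies to hyperelliptic mirror curves whose interior moduli have either sign. It also applies to the operators of [5]. For these, degeneracies cannot occur in a single well and are at most double in a quartic double well.

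## 3. The Form Domain

The Bargmann transform identifies $\psi\in L^2(\mathbb R)$ with an entire function $f\in L^2(d\gamma)$, where $d\gamma=\pi^{-1}e^{-|\zeta|^2}d^2\zeta$. It turns $(x-ip)/\sqrt2$ into multiplication by $\zeta$, and $(x+ip)/\sqrt2$ into $\partial_\zeta$.

Put $\lambda_a(\zeta)=\sqrt2(a_1\operatorname{Re}\zeta-a_2\operatorname{Im}\zeta)$. The image of $|f|^2d\gamma$ under $\lambda_a$ is the spectral measure of $\ell_a$ in the state $\psi$, convolved with a centered Gaussian of variance $|a|^2/2$. Hence
$$\mathfrak h[\psi]=\int F|f|^2\,d\gamma,\qquad F=\sum_a c_ae^{-|a|^2/4}e^{\lambda_a},\tag{3.1}$$
and $\psi\in\mathcal Q$ exactly when this integral is finite. We have $|\nabla F|\le CF$. Since the origin is an interior point, also $F\ge\delta e^{\delta|\zeta|}$ for some $\delta>0$.

**Lemma 3.1.** *The following hold.*

*(i) $\mathcal Q\subset\mathcal S$, and $\mathcal Q$ is compactly embedded in $L^2$.*

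*(ii) The Hermite functions span a core for $\mathfrak h$.*

*(iii) If $\psi$ is an eigenfunction of $H$, then $x\psi,\,p\psi\in\mathcal Q$.*

*Proof.* For $\psi\in\mathcal Q$, all moments of $|f|^2d\gamma$ are finite, so $\psi\in\mathcal S$. A bounded subset of $\mathcal Q$ gives a normal family with uniformly small tails. This proves (i).

For $\frac12\le t<1$ put $f_t(\zeta)=f(t\zeta)$. A change of variables gives
$$\mathfrak h[f_t]=\int R_tF|f|^2d\gamma,\qquad R_t=t^{-2}\,\frac{F(\zeta/t)}{F(\zeta)}\,e^{-(t^{-2}-1)|\zeta|^2}.$$
The bound on $\nabla F$ yields
$$\log R_t\le(1-t)\big(C(1+|\zeta|)-2|\zeta|^2\big).\tag{3.2}$$
By dominated convergence, $\mathfrak h[f_t]\to\mathfrak h[f]$ as $t\to1$. Together with pointwise convergence, this gives $f_t\to f$ in $\mathcal Q$. The Taylor series of $f_t$ converges in $L^2(e^{-t^2|\zeta|^2}d^2\zeta)$, and hence in $\mathcal Q$. This proves (ii).

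Now let $H\psi=E\psi$. Since $\mathfrak h[f-f_t]\ge0$ and $\psi\in\mathcal S$,
$$\int(1-R_t)F|f|^2d\gamma\le2\operatorname{Re}\mathfrak h(f-f_t,f)=2E\operatorname{Re}\langle f-f_t,f\rangle\le C(1-t).$$
By (3.2), the quotient $(1-R_t)/(1-t)$ is uniformly bounded below, and its lower limit is at least $2|\zeta|^2-C(1+|\zeta|)$. Fatou's lemma shows that $\zeta f\in\mathcal Q$.

Finally, the mean value property gives
$$|f'(\zeta)|^2e^{-|\zeta|^2}\le C(1+|\zeta|^2)\int_{B_1(\zeta)}|f|^2d\gamma.$$
The values of $F$ on a unit disc are uniformly comparable, so $f'\in\mathcal Q$. This proves (iii). ∎

## 4. Proof of Theorem 1

### 4.1. Preliminaries

We choose an eigenbasis of $\sigma$ with determinant one, so that $\sigma(a_1,a_2)=(a_1,-a_2)$. Then $H$ commutes with complex conjugation, and every eigenspace has a real basis.

For each $a\in\Lambda$ we fix a metaplectic representation in which $\ell_a$ is multiplication by the variable $s$. If $a_2\ne0$, then $[x,\ell_a]=ia_2$, and we arrange that $x=ia_2\partial_s$. If $a_2=0$, we take $s=a_1x$.

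Let $A$ be an operator with Schwartz kernel. We write $A_a(s,s')$ for its kernel in this representation, and we put $\partial=\partial_s+\partial_{s'}$. Then
$$[x,A]_a=ia_2\,\partial A_a,\qquad [p,A]_a=\frac{(s-s')A_a-a_1[x,A]_a}{a_2}\qquad(a_2\ne0),\tag{4.1}$$
$$[x,A]_a=\frac{s-s'}{a_1}A_a,\qquad [p,A]_a=-ia_1\,\partial A_a\qquad(a_2=0).\tag{4.2}$$
Let $\mathcal D$ be the space of operators with Schwartz kernel such that
$$\iint(e^s+e^{s'})|A_a|^2\,ds\,ds'<\infty\quad\text{for all }a\in\Lambda.$$

**Lemma 4.1.** *Let $A(x,y)=\sum_{j=1}^J\phi_j(x)\overline{\chi_j(y)}$ with $\phi_j,\chi_j\in\mathcal Q$, and suppose that $A(x,x)\equiv0$. Then the operator $B$ with kernel $A(x,y)/(x-y)$ belongs to $\mathcal D$.*

*Proof.* Clearly $A\in\mathcal D$. The kernel of $B$ is a Schwartz function by Taylor's formula, and $[x,B]=A$.

If $a_2\neq0$, then (4.1) gives
$$B_a(s,s')=\frac{i}{a_2}\int_0^\infty A_a(s+u,s'+u)\,du.$$
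The shift by $u$ multiplies the weighted norm by $e^{-u/2}$. Minkowski's inequality gives the required bound.

If $a_2=0$, then Hardy's inequality in $y$ gives
$$\iint e^{a_1x}|B|^2\,dx\,dy\le4\iint e^{a_1x}|\partial_yA|^2\,dx\,dy.$$
The right side is finite, because $\phi_j\in\mathcal Q$ and $\chi_j\in\mathcal S$. The weight $e^{a_1y}$ is handled by Hardy's inequality in $x$. ∎

### 4.2. The Commutator Identity

For $A,B\in\mathcal D$ put
$$\mathfrak l_a(A,B)=\iint(e^s-e^{s'})\,\overline{A_a}\,B_a\,ds\,ds'.$$

**Lemma 4.2.** *If $K$, $[x,K]$ and $[p,K]$ belong to $\mathcal D$, then for every $a\in\Lambda$,*
$$\operatorname{Im}\mathfrak l_a\big([p,K],[x,K]\big)=-\frac12\iint(e^s-e^{s'})(s-s')\,|K_a|^2\,ds\,ds'.$$

*Proof.* Let $\omega=(e^s-e^{s'})(s-s')$, and note that $\partial\omega=\omega$. The number $\mathfrak l_a([x,K],[x,K])$ is real. Hence both (4.1) and (4.2) give
$$\operatorname{Im}\mathfrak l_a\big([p,K],[x,K]\big)=\operatorname{Re}\iint\omega\,\overline{K_a}\,\partial K_a=\frac12\iint\omega\,\partial|K_a|^2.$$
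By the same formulas, $K_a$, $(s-s')K_a$ and $\partial K_a$ are square integrable with weight $e^s+e^{s'}$. Therefore $\omega|K_a|^2$ and $\partial(\omega|K_a|^2)$ are integrable, and we may integrate by parts. ∎

### 4.3. Completing the Proof of Theorem 1

Suppose that $\psi_1,\psi_2$ are linearly independent real eigenfunctions with the same eigenvalue $E$. Put
$$\Gamma(x,y)=\psi_1(x)\psi_2(y)-\psi_2(x)\psi_1(y),\qquad K(x,y)=\frac{\Gamma(x,y)}{x-y}.$$
Then $K\neq0$, $[x,K]=\Gamma\in\mathcal D$, and $K\in\mathcal D$ by Lemma 4.1.

The kernel of $[p,K]$ is $-i(\partial_x+\partial_y)\Gamma/(x-y)$. Its numerator vanishes on the diagonal and, by Lemma 3.1(iii), has the form required in Lemma 4.1. Thus $[p,K]\in\mathcal D$.

For $A\in\mathcal D$ we have $A\psi_j,\,A^*\psi_j\in\mathcal Q$. The eigenvalue equation gives
$$\sum_ac_a\,\mathfrak l_a\big(A,|\psi_i\rangle\langle\psi_j|\big)=\mathfrak h(A\psi_j,\psi_i)-\mathfrak h(\psi_j,A^*\psi_i)=0.$$
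Hence $\sum_ac_a\mathfrak l_a(A,\Gamma)=0$. We take $A=[p,K]$ and apply Lemma 4.2 to obtain
$$\sum_ac_a\iint(e^s-e^{s'})(s-s')|K_a|^2\,ds\,ds'=0.$$
The weight is positive for $s\ne s'$, so $K=0$. This is a contradiction. ∎

## 5. Extension to a Strip

### 5.1. Multipliers

After a linear change of determinant one, the lines in Theorem 2 are $a_2=1,\,0,\,-k$ with $k>0$. In Theorems 3 and 4 we have $k=1$. In Theorem 4, the symbols $\mathfrak h$ and $\mathcal Q$ refer to the form sum defined there. Put
$$\Sigma=\{-\tfrac12<\operatorname{Im}z<\tfrac k2\},\qquad V_+=\sum_{a_2=1}c_ae^{a_1x},\qquad V_-=\sum_{a_2=-k}c_ae^{a_1x}.$$

For $a_2\neq0$ we have $\ell_a=U^*a_2p\,U$ with $U=e^{ia_1x^2/(2a_2)}$. By the Paley–Wiener theorem, $\phi\in D(e^{\ell_a/2})$ if and only if $U\phi$ lies in the Hardy space $H^2$ of the strip between $\mathbb R$ and $\mathbb R-ia_2/2$. On the latter line, $|U|^2=e^{a_1x}$.

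For $\phi\in\mathcal Q$, the extensions above and below $\mathbb R$ have the same boundary values. So $\phi$ is holomorphic in $\Sigma$, and
$$\mathfrak h[\phi]=\int_{\mathbb R}\Big(V_+(x)\big|\phi(x-\tfrac i2)\big|^2+V(x)|\phi(x)|^2+V_-(x)\big|\phi(x+\tfrac{ik}2)\big|^2\Big)dx.$$

Fix an eigenfunction $\psi$ with eigenvalue $E$. Let $\mu$ be the signed measure on $\mathbb R\cup\partial\Sigma$ with density $(V-E)|\psi|^2$ on $\mathbb R$ and densities $V_\pm|\psi|^2$ on the two edges. On the edges, $\mu$ is nonnegative and nonzero, because a Hardy function is determined by its boundary values.

Call a function $m$, meromorphic near $\overline\Sigma$, *admissible* if $m\psi$ is holomorphic in $\Sigma$ and $m$ is bounded on $\overline\Sigma$ outside a compact subset of $\Sigma$. Then $m\psi\in\mathcal Q$, by the description above. For admissible $m_1,m_2$,
$$(\mathfrak h-E)(m_1\psi,m_2\psi)=\int\overline{m_1}\,m_2\,d\mu.\tag{5.1}$$
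In particular, the eigenvalue equation gives
$$\int m\,d\mu=0\quad\text{for every admissible }m.\tag{5.2}$$
The choice $m=1$ shows that $I=\{V<E\}$ is not empty.

### 5.2. Proof of Theorem 4

Here $k=1$. The function $w=e^{2\pi z}$ maps $\Sigma$ conformally onto $\mathbb C\setminus(-\infty,0]$. It is positive on $\mathbb R$ and negative on both edges.

Let $(\alpha_j,\beta_j)$, $j=1,\dots,r$, be the images of the components of $I$ under $w$. With the convention $w/\infty=0$, put
$$\Pi(w)=\prod_{j=1}^r(w-\alpha_j)\Big(\frac w{\beta_j}-1\Big).$$
This polynomial is negative on $w(I)$, nonnegative on the rest of the real axis, and positive for $w<0$. Therefore
$$\Pi(w)\,d\mu\ \text{ is a nonnegative and nonzero measure.}\tag{5.3}$$

Suppose that $\psi$ vanishes at non-real points $z_1,\dots,z_r\in\Sigma$, no two of which are equal or conjugate. Put $w_j=w(z_j)\notin\mathbb R$. The functions $1/(w-w_j)$ are admissible. For real $w$, partial fractions give
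$$\frac{\Pi(w)}{\prod_j|w-w_j|^2}=b_0+\operatorname{Re}\sum_j\frac{b_j}{w-w_j}$$
with constants $b_0\in\mathbb R$ and $b_j\in\mathbb C$. The right side has $\mu$-integral zero by (5.2), whereas the left side has positive integral by (5.3).

So no eigenfunction vanishes at $r$ such points. An eigenspace of dimension greater than $r$ would contain one that does. ∎

### 5.3. Proof of Theorem 2

Now $V=\sum_{a_2=0}c_ae^{a_1x}$ is convex, so $I$ is an interval. For $k=1$ we apply Theorem 4.

Let $k\ne1$. An exponential maps $\Sigma$ onto the upper half-plane and $\mathbb R$ onto a non-vertical ray from the origin. Let $\zeta_-,\zeta_+$ be the endpoints of the image of $I$, with $|\zeta_-|<|\zeta_+|$.

If $\zeta_+$ is finite, take the circle through $\zeta_\pm$ whose center is real. If $\zeta_+=\infty$, take the vertical line through $\zeta_-$. In both cases we obtain a hyperbolic geodesic of $\Sigma$ that has $I$ on one side and $\mathbb R\setminus\overline I$ on the other. It depends only on $E$.

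Let $B$ map $\Sigma$ conformally onto the unit disc, sending this geodesic to the imaginary diameter and $I$ into the left half. We choose $B$ so that $z_0=B^{-1}(0)$ is not real.

If $\psi(z_0)=0$, then $m=1/B-B$ is admissible. Its real part
$$\operatorname{Re}m=\big(|B|^{-2}-1\big)\operatorname{Re}B$$
vanishes on $\partial\Sigma$ and has the sign of $V-E$ on $\mathbb R$. Thus $\operatorname{Re}\int m\,d\mu>0$, which contradicts (5.2). Hence evaluation at $z_0$ is injective on the eigenspace, and $E$ is simple. ∎

## 6. Proof of Theorem 3

We keep the notation of Section 5.2, with $r=1$, $\psi=\psi_n$ and $E=E_n$. That section already shows that all zeros of $\psi$ in $\Sigma$ are real.

### 6.1. The Upper Bound

Let $x_0$ be a zero. Put $w_0=w(x_0)$ and $q=1/(w-w_0)$, which is admissible and real on the support of $\mu$. We have
$$\Pi(w)\,q^2=\tfrac12\Pi''+\Pi'(w_0)\,q+\Pi(w_0)\,q^2.$$
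From (5.2) and (5.3) we obtain
$$\Pi(w_0)\int q^2\,d\mu>0.\tag{6.1}$$
In particular $\Pi(w_0)\ne0$, so $x_0$ is not a turning point. The zero is simple, since otherwise $q^2$ would be admissible and the integral would vanish. If $x_0\in I$, then $\Pi(w_0)<0$, and (5.1) and (6.1) give
$$(\mathfrak h-E)[q\psi]<0.\tag{6.2}$$

Let $x_1,\dots,x_j$ be distinct zeros in $I$, with corresponding functions $q_1,\dots,q_j$. For $i\ne l$, the product $q_iq_l$ is a linear combination of $q_i$ and $q_l$. By (5.1) and (5.2), the functions $q_i\psi$ are therefore orthogonal with respect to $\mathfrak h-E$.

By (6.2), this form is negative definite on their span. The min-max principle gives $E_{j-1}<E_n$, so $j\le n$.

### 6.2. Continuation of Eigenfunctions

For $\delta>0$ and $0\le t\le1$ put
$$H_t=(1-t)H+tG_\delta,\qquad G_\delta=2\cosh p+2\cosh(\delta x),$$
as form sums. Each $H_t$ satisfies the hypotheses of Theorems 2 and 3. Let $E(t)$ and $\psi_t$ be its $n$-th eigenvalue and normalized eigenfunction. Let $I(t)$ be the corresponding interval, and let $Z(t)\le n$ be the number of zeros of $\psi_t$ in $I(t)$.

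**Lemma 6.1.** *The function $Z$ is constant on $[0,1]$.*

*Proof.* Let $t\to t_0$ along a sequence.

*Step 1. Convergence.* The weights $F_t$ in (3.1) are affine in $t$, and all are bounded below by $\min(F_0,F_1)$, which tends to infinity. Hence any sequence $\phi_t$ with $\mathfrak h_t[\phi_t]$ bounded has a subsequence that converges in $L^2$. By Fatou's lemma, its limit satisfies $\mathfrak h_{t_0}[\phi]\le\liminf\mathfrak h_t[\phi_t]$. Moreover, $\mathfrak h_t\to\mathfrak h_{t_0}$ on the common core of Lemma 3.1(ii).

The min-max principle now shows that all eigenvalues converge. Limits of eigenfunctions are eigenfunctions, as one sees by testing against the core. By simplicity, we can choose phases so that $\psi_t\to\psi_{t_0}$ in $L^2$. The Hardy space bounds of Section 5.1 make $(\psi_t)$ a normal family, so the convergence is locally uniform in $\Sigma$.

*Step 2. Zeros in compact sets.* By Hurwitz's theorem, each zero of $\psi_{t_0}$ in $I(t_0)$ has exactly one zero of $\psi_t$ near it. This zero is real and lies in $I(t)$.

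Conversely, a finite limit of zeros $x_t\in I(t)$ is a zero of $\psi_{t_0}$ in the closure of $I(t_0)$. It is not a turning point, so it lies in $I(t_0)$.

*Step 3. No zero escapes to infinity.* Suppose that zeros $x_t\in I(t)$ tend to $-\infty$. By convexity, $I(t_0)$ is then unbounded to the left. So its image under $w$ is $(0,\beta)$ with $\beta\le\infty$.

Let $\phi_t$ be the $L^2$-normalization of $\psi_t/(w-w(x_t))$. By (6.2), $\mathfrak h_t[\phi_t]<E(t)$. By Step 1, a subsequence converges in $L^2$ to some $\phi\ne0$ in the form domain of $H_{t_0}$. Since $w(x_t)\to0$, this limit is a multiple of $\psi_{t_0}/w$.

Testing the equation for $\psi_{t_0}$ with $\phi$ gives $\int w^{-1}d\mu=0$, where $\mu$ is the measure of $\psi_{t_0}$. As $\int d\mu=0$ too, we get
$$\int\frac{\Pi(w)}{w^2}\,d\mu=\int\Big(\frac1\beta-\frac1w\Big)d\mu=0.$$
This contradicts (5.3). The case $x_t\to+\infty$ reduces to this one under $(x,p)\mapsto(-x,-p)$.

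Thus $Z(t)=Z(t_0)$ for $t$ near $t_0$. ∎

### 6.3. Completing the Proof of Theorem 3

It remains to show that $Z(1)\ge n$ when $\delta$ is small. In the variable $y=\sqrt\delta\,x$, with $p_y=-i\partial_y$,
$$\frac{G_\delta-4}{\delta}=\frac{2\cosh(\sqrt\delta\,p_y)-2}{\delta}+\frac{2\cosh(\sqrt\delta\,y)-2}{\delta}\ \ge\ p_y^2+y^2.$$
As $\delta\to0$, these forms converge to that of $p_y^2+y^2$ on the span of the Hermite functions. By the min-max principle, the eigenvalues converge. The $n$-th normalized eigenfunction, which can be chosen real, then converges in $L^2(dy)$ to the $n$-th Hermite function, up to sign.

The latter changes sign $n$ times in some interval $|y|<R$. So for small $\delta$, the $n$-th eigenfunction of $G_\delta$ has at least $n$ zeros there. On this interval, $2\cosh(\sqrt\delta\,y)<4\le E(1)$, so these zeros lie in $I(1)$.

Hence $Z(1)=n$, and Lemma 6.1 gives $Z(0)=n$. ∎
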